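\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\hz}{\hat z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\sD}{\mathsf D}
\newcommand{\tg}{\mathrm{tan}}

\title{The multi-species Landau equation below the threshold $-\sqrt8$ and with measure data}
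\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Global smooth solutions of the spatially homogeneous multi-species Landau equation are known for very soft potentials with $\gamma\ge-\sqrt8$ and square integrable data with fourteen moments. We weaken both assumptions. The initial data may be arbitrary probability measures of finite energy, unless all species are concentrated at one and the same velocity, in which case no smooth solution exists. The exponent may be taken down to an explicit threshold which depends on the mass ratio and lies strictly below $-\sqrt8$ for all finite masses. It reaches the Coulomb value $-3$ for mass ratios up to $10/3$. The mass-weighted Fisher information is a Lyapunov functional in this range. We also show that, for each $\gamma<-\sqrt8$, it can increase when the mass ratio is large but finite.
\end{abstract}

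\tableofcontents

\section{Introduction}

A spatially homogeneous plasma with $N$ species, of particle masses $m_1,\dots,m_N>0$, is described by probability densities $f_i(t,v)$ on $\R^3$ which solve the Landau system
\begin{equation}\label{eq:Landau}
\partial_tf_i=\sum_{j=1}^NQ_{ij}(f_i,f_j),\qquad
Q_{ij}(f_i,f_j)=\frac{c_{ij}}{m_i}\nabla_v\cdot\int_{\R^3}A_{ij}(v-w)\Big(\frac{\nabla_v}{m_i}-\frac{\nabla_w}{m_j}\Big)f_i(v)f_j(w)\ud w.
\end{equation}
Here $c_{ij}=c_{ji}>0$, and
\[
A_{ij}(z)=|z|^{2+\gamma_{ij}}\Pi_z,\qquad \Pi_z=\Id-\frac{z\otimes z}{|z|^2},\qquad \gamma_{ij}=\gamma_{ji}\in[-3,-2].
\]
The value $-3$ corresponds to Coulomb interactions. Equivalently,
\begin{equation}\label{eq:divform}
\partial_tf_i=\nabla\cdot(\mathsf A_i\nabla f_i-\mathsf b_if_i),\qquad
\mathsf A_i=\sum_j\frac{c_{ij}}{m_i^2}A_{ij}*f_j,\qquad
\mathsf b_i=\sum_j\frac{c_{ij}}{m_im_j}(\nabla\cdot A_{ij})*f_j.
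\end{equation}
Formally, the mass density $\rho=\sum_im_if_i$ has constant momentum $\int v\rho$ and constant energy $\frac12\int|v|^2\rho$. We write $f=(f_1,\dots,f_N)$ and denote the entropy and the mass-weighted Fisher information by
\[
\cH(f)=\sum_{i=1}^N\int_{\R^3}f_i\log f_i,\qquad
\cI(f)=\sum_{i=1}^N\frac1{m_i}\int_{\R^3}|\nabla\log f_i|^2f_i.
\]

Junn\'e, Winter and Yolda\c s \cite[Theorem 1.1]{JWY25} proved that \eqref{eq:Landau} has global smooth solutions, along which $\cI$ decreases, when the exponent lies in $[-\sqrt8,-2)$ and the data belong to $L^1_{2\ell}\cap L^2_\ell\cap L\log L$ with $\ell\ge7$. We enlarge the range of exponents, and we determine exactly which data of finite energy give rise to a smooth solution.

The value $-\sqrt8$ comes from an inequality on the sphere which holds for every two-particle density. We use that the two-particle density is a tensor product. Its logarithm then satisfies a wave equation in the relative and center-of-mass velocities. Through this equation, the center-of-mass part of the dissipation compensates for part of the loss on the sphere.

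\subsection{Summary of previous results}

For one species, Guillen and Silvestre \cite{GS25} discovered that the Fisher information is non-increasing, and deduced global regularity for Coulomb interactions. Rough data were then treated in \cite{GGL24,DGGL24,Ji24}. In particular, Ji \cite{Ji24} used the center-of-mass part of the dissipation to obtain a coercive estimate, and constructed smooth solutions from data in $L^1_{2-\gamma}\cap L\log L$. Recently Xu \cite{Xu26} proved a priori bounds for a weighted Fisher information which involve only mass, energy and entropy. All of these works concern densities, and they rely on the symmetry of $f\otimes f$, which is lost in a mixture.

For mixtures, the monotonicity of $\cI$ under the condition $|\gamma_{ij}|\le\sqrt8$ for $i\ne j$ was found independently in \cite{JWY25} and by Zhu \cite{Zh25}. The paper \cite{JWY25} also shows that the Fisher information can increase for $\gamma<-\sqrt8$ if one of two species has infinite mass, and proves global regularity for that limiting model, with a restriction on the data in the Coulomb case. It leaves open the case of finite masses with $\gamma<-\sqrt8$. Boltzmann mixtures are studied in \cite{DH26}, and uniqueness of bounded solutions of \eqref{eq:Landau} in \cite{Ca26}.

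\subsection{Main results}

We set
\begin{equation}\label{eq:threshold}
\theta_{ij}=\min\Big\{1,\frac{5m_im_j}{3(m_i-m_j)^2}\Big\}\in(0,1],\qquad
\gamma_*(\theta)=-\frac{3\theta+\sqrt{(4-\theta)(8-5\theta)}}2,
\end{equation}
with $\theta_{ij}=1$ if $m_i=m_j$. Then $\gamma_*(0)=-\sqrt8$, $\gamma_*(1)=-3$, and $-3\le\gamma_*(\theta)<-\sqrt8$ for $\theta\in(0,1]$; see \eqref{eq:poly} below. We have $\theta_{ij}=1$ for mass ratios up to $10/3$. For the mass ratios $4$ and $10$, the threshold is about $-2.98$ and $-2.88$.

A \emph{global classical solution} with initial measures $f_i^\circ$ consists of positive probability densities $f_i\in C^1((0,\infty);C^\infty(\R^3))$ which solve \eqref{eq:divform}, have the momentum and energy of the data, and satisfy $f_i(t)\rightharpoonup f_i^\circ$ as $t\to0$.

\begin{theorem}[Global smooth solutions]\label{thm:global}
Let the masses be arbitrary and assume that
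\begin{equation}\label{eq:range}
\gamma_*(\theta_{ij})\le\gamma_{ij}\le-2\qquad\text{for all }i,j.
\end{equation}
Let $f_1^\circ,\dots,f_N^\circ$ be Borel probability measures with finite second moments. A global classical solution exists if and only if these measures are not all equal to the same Dirac mass. In that case there is a solution $f$ with the following properties.
\begin{enumerate}
\item[(i)] $\cH(f(t))\le C+3N\log^+(1/t)$, and every $v$-derivative of $f$ is bounded on $[s,\infty)\times B_R$ for all $s,R>0$.
\item[(ii)] If $\cI(f^\circ)<\infty$, then $\cI(f(t))\le\cI(f^\circ)$ for all $t>0$.
\item[(iii)] If the $f_i^\circ$ have finite sixth moments, then $\cI(f(t))$ is finite and non-increasing on $(0,\infty)$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. Condition \eqref{eq:range} always allows Coulomb self-interactions. It covers the full Coulomb system for mixtures of the hydrogen isotopes, and for deuterium, tritium and helium-4. The data may be singular and may lie on a line, as two cold beams do. Some species may start from a Dirac mass.

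The next result shows that the dependence on the masses cannot be removed from the monotonicity statement. It transfers the counterexample of \cite[Theorem 1.2]{JWY25} to finite masses.

\begin{theorem}[Non-monotonicity for large finite mass ratio]\label{thm:increase}
Let $N=2$, $m_1=1$ and $\gamma_{ij}=\gamma\in[-3,-\sqrt8)$. There are $M,\delta>0$ such that, whenever $m_2\ge M$ and $c_{11}\le\delta c_{12}$, there are positive Schwartz probability densities $f_1,f_2$ at which the derivative of $\cI$ in the direction $(\sum_jQ_{ij}(f_i,f_j))_{i=1,2}$ is strictly positive.
\end{theorem}

This is proved in Section~\ref{sec:increase}. Thus the optimal threshold for monotonicity, uniformly in the coupling constants, is below $-\sqrt8$ for every finite mass ratio and tends to $-\sqrt8$ as the ratio tends to infinity.

One would like Theorem~\ref{thm:global} to hold for Coulomb interactions and all masses. We do not prove this, and by Theorem~\ref{thm:increase} it cannot follow from monotonicity of $\cI$. We do not claim that $\gamma_*$ is optimal at a fixed mass ratio. Uniqueness and higher regularity in time are not addressed.

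\subsection{Preliminaries and structure of the paper}

We write $\jp v=(1+|v|^2)^{1/2}$ and $g_i=\log f_i$. Matrix norms are Hilbert--Schmidt norms, and $\nabla Y:\nabla Y'=\sum_l\partial_lY\cdot\partial_lY'$ for vector fields. Constants may depend on $N$, $m_i$, $c_{ij}$, $\gamma_{ij}$ and the data. They do not depend on the regularization parameter $\eps$ unless we say so.

Let $\phi$ be a probability density with bounded energy and with entropy bounded above. Then $\int\phi|\log\phi|$ is bounded. By Chebyshev's inequality and equi-integrability, there are $R>0$ and $r_*\in(0,1)$, depending only on these bounds, such that
\begin{equation}\label{eq:tube}
\int_{\{w\in B_R:\ \dist(w,\ell)\ge r_*\}}\phi\ge\frac12\qquad\text{for every line }\ell.
\end{equation}
Put $A_0(z)=\jp z^{-3}|z|^2\Pi_z$. For a unit vector $e$ we have
\begin{equation}\label{eq:A0}
A_0(v-w)e\cdot e=\jp{v-w}^{-3}\dist(w,v+\R e)^2,
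\end{equation}
so \eqref{eq:tube} gives the familiar ellipticity bound
\begin{equation}\label{eq:elliptic}
\int_{|v-w|\ge r_*}A_0(v-w)\phi(w)\ud w\ge c\jp v^{-3}\Id.
\end{equation}

We use two interior estimates for $\partial_tu=\nabla\cdot(\mathsf A\nabla u-\mathsf bu+\mathsf F)$ with $\mathsf A$ bounded and uniformly elliptic.
\begin{enumerate}
\item[(P1)] If $\mathsf F=0$ and $\mathsf b\in L^\infty_tL^p_v$ with $p>3$, then a parabolic H\"older norm of $u$ in the interior is bounded by its $L^2$ norm, and non-negative solutions satisfy Harnack's inequality \cite{AS67}.
\item[(P2)] If $\mathsf A,\mathsf b,\mathsf F\in L^\infty_tC^\sigma_v$ with $0<\sigma<1$, then $\nabla u$ is bounded in $L^\infty_tC^\sigma_v$ in the interior, in terms of these norms and $\sup|u|$ \cite{DZ15}.
\end{enumerate}

Section~\ref{sec:Fisher} contains the dissipation estimate and the counterexample. Section~\ref{sec:measure} treats measure data. Appendix~\ref{sec:app} collects the formulas of spherical calculus that we use.

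\section{The Fisher information for finite masses}\label{sec:Fisher}

\subsection{A regularized system}

For $0<\eps\le1$ we replace $A_{ij}$ by the smooth kernel
\[
A(z)=a(r)\Pi_z,\qquad r=|z|,\qquad a(r)=r^2(r^2+\eps^2)^{\gamma_{ij}/2},
\]
and add $\frac\eps{m_i}\Delta f_i$ to the right side of \eqref{eq:Landau}. We suppress the indices of $A$ and $a$. Uniformly in $\eps$,
\begin{equation}\label{eq:kernel}
A\ge A_0,\qquad |\nabla^lA|\le C_lr^{-l}\max\{1,r^{-1}\},\qquad \beta:=1+\frac{ra'}a\in[3+\gamma_{ij},3].
\end{equation}
As initial data we take $f_i^\circ*k_\eps$, where $k_\eps$ is the probability density proportional to $e^{-\jp{v/\eps}}$.

\begin{lemma}\label{lem:approx}
The regularized system has a global positive solution. On bounded time intervals, $f_i(t)/f_i(0)$ is bounded above and below, and all $v$-derivatives of $g_i$ of positive order are bounded, by constants depending on $\eps$.
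\end{lemma}

\begin{proof}
Each derivative of $k_\eps$ is bounded by a multiple of $k_\eps$, so the derivatives of $\log f_i(0)$ are bounded. Compute the coefficients in \eqref{eq:divform} from given probability densities $\tilde f_j\in C([0,T];L^1)$. All their $v$-derivatives are bounded independently of $\tilde f$, and the linear equation for $f_i$ is uniformly parabolic. The quotient $f_i(t)/f_i(0)$ solves an equation of the same type with initial value $1$. The stated bounds follow from the maximum principle and linear theory. In particular $f_i$ is bounded in $W^{2,1}$. Hence differences of two such linear problems satisfy $\|\delta f(t)\|_{L^1}\le C_{\eps,T}\int_0^t\|\delta\tilde f\|_{L^1}$, and Picard iteration converges on $[0,T]$.
\end{proof}

Unless stated otherwise, $f$ denotes this solution. Lemma~\ref{lem:approx} justifies the integrations by parts below. The momentum is conserved and the energy grows at rate $3N\eps$. We only consider $t\le1/\eps$, so that the energy is bounded.

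\subsection{Dissipation of the Fisher information}

Fix a pair $(i,j)$ and let $F(v,w)=f_i(v)f_j(w)$. We use a rescaled form of the variables of \cite{JWY25}:
\[
z=v-w,\qquad y=\frac{m_iv+m_jw}{\sqrt{m_im_j}},\qquad
\lambda=\sqrt{\frac{m_i}{m_j}},\qquad \tau=\frac1\lambda-\lambda,\qquad \alpha_{ij}=\frac1{m_i}+\frac1{m_j}.
\]
Then $\nabla_v=\nabla_z+\lambda\nabla_y$ and $\nabla_w=-\nabla_z+\lambda^{-1}\nabla_y$. With $\theta=\theta_{ij}$ we have $\theta\tau^2\le5/3$. Put
\[
\xi=\nabla_z\log F,\qquad\eta=\nabla_y\log F,\qquad H=\nabla_z\xi,\qquad K=\nabla_y\xi,\qquad G=\nabla_y\eta,
\]
so that $\alpha_{ij}\xi=\nabla g_i(v)/m_i-\nabla g_j(w)/m_j$. Finally, let
\[
d_v=\frac1{m_i}\nabla_v(A\xi):\nabla_v\xi,\qquad
d_w=\frac1{m_j}\nabla_w(A\xi):\nabla_w\xi,\qquad
d=\nabla_z(A\xi):\nabla_z\xi+\nabla_y(A\xi):\nabla_y\xi.
\]
The mixed terms in $d_v+d_w$ cancel, and $d_v+d_w=\alpha_{ij}d$.

The following identity is known for $\omega=1$ \cite{JWY25,Zh25}. Write $\partial_tf_i=\nabla\cdot(f_iJ_i)$, where
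\[
J_i=\frac1{m_i}\sum_jc_{ij}\alpha_{ij}\int A\xi\,f_j(w)\ud w+\frac\eps{m_i}\nabla g_i.
\]

\begin{lemma}[Weighted dissipation identity]\label{lem:identity}
Let $\omega=\jp v^\kappa$ with $\kappa\le1$, and $\cI_\kappa=\sum_im_i^{-1}\int\omega f_i|\nabla g_i|^2$. Then
\begin{equation}\label{eq:identity}
\ddt\cI_\kappa=-\sum_{i,j}c_{ij}\alpha_{ij}^2\iint F\big(\omega(v)d_v+\omega(w)d_w\big)
-\sum_i\frac{2\eps}{m_i^2}\int\omega f_i|\nabla^2g_i|^2+\sum_i\frac1{m_i}\int f_iJ_i\cdot\mathcal E_i,
\end{equation}
where $\mathcal E_i=(2\Delta g_i+|\nabla g_i|^2)\nabla\omega+2\nabla^2\omega\,\nabla g_i$.
\end{lemma}

\begin{proof}
We drop the index $i$. From $\partial_tg=\nabla\cdot J+J\cdot\nabla g$ we get
\[
\ddt\int\omega f|\nabla g|^2=2\sum_l\int\omega\,\partial_lg\,\nabla\cdot(f\partial_lJ)-\int f|\nabla g|^2J\cdot\nabla\omega
=-2\int\omega f\,\nabla^2g:\nabla J+\int fJ\cdot\mathcal E.
\]
In the last step, the term containing $\nabla\omega\cdot\partial_lJ$ was integrated by parts a second time. Now insert $\nabla^2g_i=m_i\alpha_{ij}\nabla_v\xi$ and symmetrize in $(i,v)$ and $(j,w)$.
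\end{proof}

We split all quantities into radial and tangential parts. Let $\hz=z/r$ and $\Pi=\Pi_z$. For a symmetric matrix $S$, write $S^\tg=\Pi S\Pi$ and $S^\circ=S^\tg-\frac12(\tr S^\tg)\Pi$. Put
\[
\xi_r=\xi\cdot\hz,\quad q=\Pi\xi,\quad n=\Pi\eta,\quad p=\Pi H\hz,\quad X=H^\circ,\quad h=\tr H^\tg-\frac{2\xi_r}r,\quad k=\tr K^\tg.
\]
Let $\sD$ be the covariant derivative on the sphere $\{|z|=r\}$, and let $\partial=\Pi\nabla_y$. The next lemma is where the tensor product structure is used.

\begin{lemma}[Tensor product identities]\label{lem:tensor}
The matrix $K$ is symmetric, $H=G+\tau K$, and
\begin{equation}\label{eq:codazzi}
\sD\cdot X+\frac2rp=\partial\cdot(K^\circ+\tau X).
\end{equation}
\end{lemma}

\begin{proof}
Every derivative tensor of $\log F$ in $(y,z)$ is a linear combination of the corresponding tensors of $g_i$ and $g_j$. It is therefore totally symmetric. The identity $H=G+\tau K$ is the equation $\nabla_v\otimes\nabla_w\log F=0$. Differentiating it and using total symmetry, we find
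\[
\partial_{z_l}H=\partial_{z_l}(G+\tau K)=\partial_{y_l}(K+\tau H).
\]
Inserting this into \eqref{eq:divX} gives \eqref{eq:codazzi}.
\end{proof}

\begin{proposition}[Coercivity of the two-species dissipation]\label{prop:coercive}
Assume \eqref{eq:range}, and set $\Xi=|H|+|K|+|\xi|/r+|\xi|(|\xi|+|\eta|)$. For every Lipschitz weight $\Omega(v,w)\ge0$,
\[
\iint\Omega F\,d\ge c\iint\Omega Fa\big(|q|^4+|\Pi K|^2\big)-C\iint|\nabla\Omega|\,Fa\,|q|\,\Xi.
\]
In particular, $\cI$ is non-increasing along the regularized system.
\end{proposition}

\begin{proof}
We write $P\simeq P'$ if $P-P'=(aF)^{-1}\nabla_{y,z}\cdot(aFV)$ for a field $V$ with $|V|\le C|q|\Xi$. For fixed $\eps$, the fields $aV$ below are $O(r)$ near $z=0$, so they produce no boundary terms. It suffices to show that $d/a$ is equivalent to a function bounded below by $c(|q|^4+|\Pi K|^2)$.

The expression $(aF)^{-1}\nabla_{y,z}\cdot(aFV)$ equals
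\begin{itemize}
\item $\sD\cdot V+q\cdot V$ for a field in the $z$-directions with $V\cdot\hz=0$;
\item $\partial\cdot V+n\cdot V$ for a field in the $y$-directions with $V\cdot\hz=0$;
\item $(\partial_r\phi+\xi_r\phi)/r+\beta\phi/r^2$ for the field $V=\phi\hz/r$ in the $z$-directions.
\end{itemize}

\medskip\noindent\textbf{Step 1: identities in the relative velocity.}
By \eqref{eq:dA},
\[
\frac da=|p|^2+|X|^2+\frac{h^2}2+\frac{h\xi_r}r+(\beta-2)\frac{p\cdot q}r+|\Pi K|^2.
\]
Using \eqref{eq:Dq} and \eqref{eq:ricci}, the $z$-fields $\xi_rq/r$, $|q|^2\hz/r$, $|q|^2q$ and $\frac h2q-Xq$ give, in this order,
\begin{align}
\frac{h\xi_r}r+\frac{p\cdot q}r+\frac{|q|^2}{r^2}+\frac{\xi_r|q|^2}r&\simeq0,\notag\\
\frac{\xi_r|q|^2}r+\frac{2p\cdot q}r+\frac{\beta|q|^2}{r^2}&\simeq0,\label{eq:z2}\\
2h|q|^2+2Xq\cdot q+|q|^4&\simeq0,\label{eq:z3}\\
\frac{h^2}2-|X|^2-\frac{|q|^2}{r^2}+\frac{h|q|^2}2-Xq\cdot q&\simeq0.\notag
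\end{align}
The last two are the usual integrations by parts of the Bakry--\'Emery calculus on the sphere. Eliminating $h$ and $\xi_r$, we obtain
\begin{equation}\label{eq:base}
\frac da\simeq|p|^2+(\beta-1)\frac{p\cdot q}r+\beta\frac{|q|^2}{r^2}+2|X|^2+\frac32Xq\cdot q+\frac14|q|^4+|\Pi K|^2.
\end{equation}
For a power law, the first three terms form a non-negative quadratic form exactly when $\gamma^2\le8$.

\medskip\noindent\textbf{Step 2: identities in the center of mass.}
Subtract the identity for the $z$-field $Xq$ from the one for the $y$-field $(K^\circ+\tau X)q$. The third derivatives cancel by \eqref{eq:codazzi}, and we are left with
\[
Y_0:=\frac{2p\cdot q}r-|X|^2-Xq\cdot q+(K^\circ+\tau X):(K^\circ+q\otimes n)\simeq0.
\]
Next, $\partial q=K^\tg$, and Lemma~\ref{lem:tensor} gives $\partial n=G^\tg=X+(\frac h2+\frac{\xi_r}r)\Pi-\tau K^\tg$. Put $L=|q|^2(h+2\xi_r/r)$. The $y$-fields $|q|^2n$, $(q\cdot n)q$, $|q|^2q$ and $K^\tg q-kq$ show that $Y_1,\dots,Y_4\simeq0$, where
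\begin{align*}
Y_1&=|q|^2|n|^2+2Kq\cdot n+L-\tau k|q|^2,\\
Y_2&=(q\cdot n)^2+k\,q\cdot n+Kq\cdot n+Xq\cdot q+\tfrac12L-\tau Kq\cdot q,\\
Y_3&=|q|^2q\cdot n+2Kq\cdot q+k|q|^2,\\
Y_4&=|K^\tg|^2-k^2+Kq\cdot n-k\,q\cdot n.
\end{align*}
By \eqref{eq:z2} and \eqref{eq:z3},
\begin{equation}\label{eq:L}
L\simeq-Xq\cdot q-\frac12|q|^4-\frac{4p\cdot q}r-\frac{2\beta|q|^2}{r^2}.
\end{equation}

\medskip\noindent\textbf{Step 3: a linear combination.}
We add
\[
\theta\Big(\frac34Y_0+\frac7{64}Y_1+\frac1{32}Y_2+\frac\tau8Y_3-\frac14Y_4\Big)
\]
to \eqref{eq:base}. The term $L$ appears with coefficient $\theta/8$, and we replace it by \eqref{eq:L}. Choose an orthonormal tangent frame in which $q=(|q|,0)$, and write
\[
X=\frac1{\sqrt2}\begin{pmatrix}X_1&X_2\\X_2&-X_1\end{pmatrix},\quad
K^\tg=\frac1{\sqrt2}\begin{pmatrix}K_0+K_1&K_2\\K_2&K_0-K_1\end{pmatrix},\quad
|q|^2=\sqrt2\mu,\quad|q|n=\sqrt2(\nu_1,\nu_2).
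\]
In these coordinates,
\begin{gather*}
Xq\cdot q=X_1\mu,\qquad Xq\cdot n=X_1\nu_1+X_2\nu_2,\qquad k|q|^2=2K_0\mu,\qquad k\,q\cdot n=2K_0\nu_1,\\
Kq\cdot q=(K_0+K_1)\mu,\qquad Kq\cdot n=(K_0+K_1)\nu_1+K_2\nu_2.
\end{gather*}
Collecting terms gives
\begin{equation}\label{eq:final}
\frac da\simeq P+\big(U_\theta+\theta\tau Z+\theta W\big)+(1-\theta)|K^\tg|^2+|\Pi K\hz|^2,
\end{equation}
where
\begin{align*}
P&=|p|^2+(\beta-1+\theta)\frac{p\cdot q}r+\beta\Big(1-\frac\theta4\Big)\frac{|q|^2}{r^2},\\
U_\theta&=\big(2-\tfrac34\theta\big)|X|^2+\big(\tfrac32-\tfrac{27}{32}\theta\big)X_1\mu+\big(\tfrac12-\tfrac18\theta\big)\mu^2,\\
W&=\tfrac54K_0^2+\tfrac32(K_1^2+K_2^2)+\tfrac9{16}K_0\nu_1+\tfrac34(K_1\nu_1+K_2\nu_2)+\tfrac9{32}\nu_1^2+\tfrac7{32}\nu_2^2,\\
Z&=\tfrac34X_1(K_1+\nu_1)+\tfrac34X_2(K_2+\nu_2)+\mu\big(\tfrac14K_0+\tfrac7{32}K_1+\tfrac14\nu_1\big).
\end{align*}

\medskip\noindent\textbf{Step 4: positivity.}
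The form $P$ is non-negative if
\begin{equation}\label{eq:poly}
\beta^2-(6-3\theta)\beta+(1-\theta)^2\le0.
\end{equation}
The smaller root of this polynomial is $3+\gamma_*(\theta)\ge0$. Its value at $\beta=3$ is $-(1-\theta)(8+\theta)\le0$. Hence $P\ge0$ by \eqref{eq:range} and \eqref{eq:kernel}. Its value at $\beta=3-\sqrt8$ is $\theta(3\beta-2+\theta)<0$, which proves the claim $\gamma_*(\theta)<-\sqrt8$ made in the introduction.

Set $\tilde K_0=K_0+\frac9{40}\nu_1$ and $\tilde K_b=K_b+\frac14\nu_b$ for $b=1,2$. Then
\begin{align*}
W&=\tfrac54\tilde K_0^2+\tfrac32(\tilde K_1^2+\tilde K_2^2)+\tfrac{159}{1280}\nu_1^2+\tfrac18\nu_2^2,\\
Z&=\tfrac14\mu\tilde K_0+\big(\tfrac34X_1+\tfrac7{32}\mu\big)\tilde K_1+\tfrac34X_2\tilde K_2+\big(\tfrac9{16}X_1+\tfrac{89}{640}\mu\big)\nu_1+\tfrac9{16}X_2\nu_2.
\end{align*}
So $W$ is positive definite, and the Cauchy--Schwarz inequality gives $Z^2\le W\Sigma$ with
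\[
\Sigma=\tfrac1{20}\mu^2+\tfrac23\big(\tfrac34X_1+\tfrac7{32}\mu\big)^2+\tfrac{1280}{159}\big(\tfrac9{16}X_1+\tfrac{89}{640}\mu\big)^2+\tfrac{93}{32}X_2^2.
\]
The coefficients of $X_1^2$, $X_1\mu$ and $\mu^2$ in $\Sigma$ are $2.9221\ldots$, $1.4781\ldots$ and $0.2375\ldots$. Hence $\Sigma\le\frac{147}{50}|X|^2+\frac32X_1\mu+\frac14\mu^2$, and
\[
U_0-\tfrac5{12}\Sigma\ge\tfrac{31}{40}|X|^2+\tfrac78X_1\mu+\tfrac{19}{48}\mu^2,\qquad
U_1-\tfrac5{12}\Sigma\ge\tfrac1{40}|X|^2+\tfrac1{32}X_1\mu+\tfrac{13}{48}\mu^2.
\]
Both right sides are positive definite. Since $U_\theta$ is affine in $\theta$, it is positive definite and $\frac5{12}\Sigma\le\sigma^2U_\theta$ for an absolute constant $\sigma<1$. Using $\theta\tau^2\le5/3$, we conclude that
\[
|\theta\tau Z|\le\big(\tfrac53\,\theta W\Sigma\big)^{1/2}\le2\sigma(U_\theta\,\theta W)^{1/2}\le\sigma(U_\theta+\theta W).
\]
The right side of \eqref{eq:final} is therefore at least $c(|q|^4+|\Pi K|^2)$. The last assertion follows from $\Omega=1$ and \eqref{eq:identity} with $\kappa=0$.
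\end{proof}

\subsection{Non-monotonicity for large finite mass ratio}\label{sec:increase}

\begin{proof}[Proof of Theorem~\ref{thm:increase}]
In this proof $\eps=0$, so $\beta=3+\gamma$ and $a=r^{\beta-1}$. Let $f_2$ be the Maxwellian proportional to $e^{-m_2|w|^2/2}$. For $f_1$ we take the profile suggested by \cite{JWY25},
\[
g_1(v)=-\frac{|v|^2}2+s\,|v|^{-\gamma/2}\chi(|v|)\frac{v_1}{|v|}+\text{const},\qquad\chi\in C_c^\infty(0,\infty),\quad s>0.
\]
The kernels $A$ and $\nabla A$ are locally integrable, and the computation of Lemma~\ref{lem:identity} applies with $\omega=1$. The pair $(2,2)$ does not contribute. The pair $(1,1)$ contributes $c_{11}$ times a number independent of $m_2$. The mixed pairs contribute $-2c_{12}\alpha_{12}^2\iint F(d_v+d_w)$, with $\alpha_{12}\xi=\nabla g_1(v)+w$.

The integrals $\alpha_{12}^2\int f_1d_v\ud v$ and $m_2\alpha_{12}^2\int f_1d_w\ud v$ are continuous functions of $w$. They grow at most linearly and do not depend on $m_2$. Consequently, as $m_2\to\infty$,
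\[
\alpha_{12}^2\iint F(d_v+d_w)\longrightarrow\cD_\infty:=\int f_1\,\nabla\big(A(v)\nabla g_1\big):\nabla^2g_1\ud v.
\]
It suffices to arrange that $\cD_\infty<0$.

Step 1 of the preceding proof involves only $z$, so \eqref{eq:base} applies to $\cD_\infty$ with $z=v$, $\xi=\nabla g_1$ and $K=0$. All the fields used there vanish near the origin. Here
\[
q=s\,r^{(1-\beta)/2}\chi(r)\,\Pi e_1,\qquad p=\partial_rq,\qquad X=0,
\]
the last because $v_1/|v|$ is a first spherical harmonic. Since $\beta-(\beta-1)^2/4=2-\gamma^2/4$, we get
\[
\cD_\infty=c\,s^2\int_0^\infty\Big(r^2\chi'^2+\Big(2-\frac{\gamma^2}4\Big)\chi^2\Big)e^{-r^2/2}\ud r+O(s^3),\qquad c>0.
\]
Choose $\chi=1$ on $[1/R,R]$ with $|r\chi'|\le C$. For large $R$ the integral is negative, because $\gamma^2>8$. Finally take $s$ small.
\end{proof}

\section{Measure data}\label{sec:measure}

We now assume that the $f_i^\circ$ are not all equal to the same Dirac mass, and we estimate the regularized solution for small $\eps$. The diffusion may be degenerate at $t=0$. We first show that the entropy becomes finite, which removes the degeneracy. We then bound a weighted Fisher information.

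\subsection{Production of entropy}

This subsection does not use \eqref{eq:range}. We have
\[
\ddt\cH\le-\cD,\qquad\cD=\frac12\sum_{i,j}c_{ij}\alpha_{ij}^2\iint Fa|q|^2.
\]
The energy bound gives $\int f_i\log f_i\ge-C$ for each $i$. We measure the distance of $\rho$ from a Dirac mass by
\[
\cV=\iint\jp v^{-3}\jp w^{-3}|v-w|^2\rho(v)\rho(w)\ud v\ud w.
\]
The following lemma is a variant of Desvillettes' estimate \cite{De15} which does not require an entropy bound.

\begin{lemma}[Entropy dissipation without ellipticity]\label{lem:D}
For every $i$ and every $w\in\R^3$,
\[
\int\jp v^{-3}f_i|\nabla g_i|^2\le C\,\frac{(1+\cD)^2}{\cV^2},\qquad
\int\frac{\jp v^{-6}f_i(v)}{|v-w|}\ud v\le C\,\frac{(1+\cD)^{1/2}}{\cV}.
\]
\end{lemma}

\begin{proof}
Let $\bar A=A_0*\rho$. In $\cD$, use $A\ge A_0$ and expand the square $A_0\xi\cdot\xi$. The mixed term is bounded, after one integration by parts in $v$ and one in $w$. Hence
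\begin{equation}\label{eq:barA}
\int f_i\,\bar A\nabla g_i\cdot\nabla g_i\le C(1+\cD).
\end{equation}
Both $\bar A$ and $\nabla\bar A$ are bounded. Integrating $f_i\nabla\cdot(\bar AY)$ by parts, we obtain for vector fields $Y$
\begin{equation}\label{eq:Y}
\int f_i\,\bar A:\nabla Y\le C(1+\cD)^{1/2}\Big(\int f_i|Y|^2\Big)^{1/2}.
\end{equation}
For any unit vector $e$ we have $\Pi_z:\Pi_e\ge1$. By the triangle inequality,
\begin{equation}\label{eq:trace}
\bar A(v):\Pi_e\ge c\jp v^{-3}\int\jp w^{-3}|v-w|^2\rho(w)\ud w\ge c\,\cV\jp v^{-3}.
\end{equation}
Taking $Y=\jp v^{-3}(v-w)/|v-w|$ in \eqref{eq:Y} now proves the second estimate. The term in which the derivative falls on $\jp v^{-3}$ is at most $C|Y|$ and is absorbed by the right side.

Next let $\ell=v_0+\R e$ be any line, and take $Y=\jp v^{-3}\Pi_e(v-v_0)$. The energy bound gives $\int\jp v^{-6}\rho\ge c$, so \eqref{eq:Y} and \eqref{eq:trace} yield
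\[
c\,\cV\le(1+\cD)^{1/2}\Big(\int\jp v^{-3}\dist(v,\ell)^2\rho\Big)^{1/2}.
\]
By \eqref{eq:A0}, this implies $\bar A(v)\ge c\,\cV^2(1+\cD)^{-1}\jp v^{-3}\Id$. The first estimate follows from \eqref{eq:barA}.
\end{proof}

For a test function $\varphi$, put $\delta\varphi=\nabla\varphi(v)-\nabla\varphi(w)$. Symmetrization gives
\begin{equation}\label{eq:weak}
\ddt\int\varphi\rho=-\frac12\sum_{i,j}c_{ij}\alpha_{ij}\iint Fa\,q\cdot\delta\varphi+\eps\sum_i\int f_i\Delta\varphi.
\end{equation}
Since $a\min\{r,1\}^2\le1$, the right side is at most $C\|\varphi\|_{C^2}(1+\cD)^{1/2}$ in absolute value. In particular,
\begin{equation}\label{eq:Vdot}
\Big|\ddt\cV\Big|\le C(1+\cD)^{1/2}.
\end{equation}

\begin{proposition}[Production of entropy]\label{prop:entropy}
For small $\eps$ and $0<t\le1/\eps$, we have $\cV\ge c$ and $\cH\le C+3N\log^+(1/t)$. Moreover,
\begin{equation}\label{eq:Dint}
\int_0^t(1+\cD)^{3/4}\le Ct^{1/5}\quad(t\le1),\qquad\int_1^{1/\eps}\cD\le C.
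\end{equation}
\end{proposition}

\begin{proof}
As $\eps\to0$, the initial value of $\cV$ converges to a number $\cV^\circ$, which is positive by our assumption on the data. Let $[0,t_1]\subset[0,1]$ be the maximal interval on which $\cV\ge\cV^\circ/2$. On this interval, Lemma~\ref{lem:D} and the Sobolev inequality give $\|\jp v^{-3}f_i\|_{L^3}\le C(1+\cD)^2$. By Jensen's inequality,
\[
\int f_i\log f_i=\frac12\int f_i\log\big(\jp v^{-9}f_i^2\big)+\frac92\int f_i\log\jp v\le3\log(1+\cD)+C.
\]
Thus $1+\cD\ge ce^{\cH/(3N)}$, and $\ddt e^{(t-\cH)/(3N)}\ge c$. This proves the entropy bound on $(0,t_1]$.

Since $\cH$ is bounded below, $\int_s^{2s}(1+\cD)\le C\log(e/s)$ for $2s\le t_1$. H\"older's inequality and a dyadic summation give the first estimate in \eqref{eq:Dint} for $t\le t_1$. By \eqref{eq:Vdot}, $|\cV(t_1)-\cV(0)|\le Ct_1^{1/5}$. Hence $t_1$ is bounded below independently of $\eps$.

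For $t\ge t_1$ the entropy is bounded by monotonicity. Therefore $\int_{t_1}^{1/\eps}\cD\le C$, and $\cV\ge c$ by \eqref{eq:tube}.
\end{proof}

\begin{lemma}[Initial trace and moments]\label{lem:moments}
For $\varphi\in C_c^2(\R^3)$ and $t\le1$,
\begin{equation}\label{eq:trace0}
\Big|\int\varphi\,\big(f_i(t)-f_i(0)\big)\Big|\le C_\varphi t^{1/5}.
\end{equation}
For $t\le T$ and $R\ge1$,
\begin{equation}\label{eq:tail}
\int_{|v|\ge2R}|v|^2\rho(t)\le\int_{|v|\ge R}|v|^2\rho(0)+\frac{C_T}R.
\end{equation}
If the data have finite sixth moments, then $\int\jp v^6\rho(t)\le C_T$ for $t\le T$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the bound $a\le1+r^{-1}$ and Lemma~\ref{lem:D},
\[
\Big|\ddt\int\varphi f_i\Big|\le C_\varphi+C\cD^{1/2}\Big(\sum_j\iint Fa|\nabla\varphi(v)|^2\Big)^{1/2}\le C_\varphi(1+\cD)^{3/4}.
\]
So \eqref{eq:trace0} follows from \eqref{eq:Dint}.

Split \eqref{eq:weak} with a smooth cutoff in $r$ supported in $\{r\le1\}$, and integrate the remaining part by parts in $z$. This gives
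\[
\Big|\ddt\int\varphi\rho\Big|\le C\cD^{1/2}\Big(\sum_{i,j}\iint_{r\le1}F\frac{|\delta\varphi|^2}{r^2}\Big)^{1/2}+C\sum_{i,j}\iint F\Big(|\nabla^2\varphi(v)|+\frac{|\delta\varphi|}r\Big).
\]
First take $\varphi=|v|^2\psi(v/R)$, where $0\le\psi\le1$ is smooth, vanishes on $B_1$, and equals $1$ outside $B_2$. Then $|\nabla^2\varphi(v)|+|\delta\varphi|/r$ is bounded, and vanishes when $v,w\in B_R$. By the energy bound, the right side is at most $C(1+\cD^{1/2})/R$. This proves \eqref{eq:tail}.

Next take $\varphi=\jp v^6$. For $r\le1$ we have $|\delta\varphi|^2/r^2\le C\jp v^6\jp w^2$. The right side is then at most $C(1+\cD^{1/2})\int\varphi\rho$, and Gr\"onwall's lemma applies.
\end{proof}

\subsection{Production of Fisher information}

For one species, inequalities of the following type are due to Ji \cite{Ji24} and, with a weight, to Xu \cite{Xu26}. As in \cite{Xu26}, we compare the weights of two nearby particles with a common weight, and we use the decay of local mass given by the energy. The errors are absorbed by the two positive terms in Proposition~\ref{prop:coercive}.

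\begin{proposition}[Production of Fisher information]\label{prop:weighted}
Assume \eqref{eq:range}, and consider a time interval on which $\cH\le H_0$. Let either $\kappa=-9$, or $\kappa=1$ and $\int\jp v^6\rho\le M_6$ on that interval. Then
\[
\ddt\cI_\kappa+c\,\cI_\kappa^2\le C,
\]
with constants depending on $H_0$, the energy and, in the second case, $M_6$.
\end{proposition}

\begin{proof}
Put $\omega=\jp v^\kappa$, $\tilde\omega=\jp v^{\kappa-3}$, and
\[
\Lambda_i=1+|\nabla g_i|+|\nabla^2g_i|^{1/2},\qquad\cG=\sum_i\int\tilde\omega f_i\Lambda_i^4.
\]
In both cases, the moments of orders $\kappa+5$ and $(\kappa+17)/4$ are bounded. Integrating $\tilde\omega|\nabla g_i|^2\nabla g_i\cdot\nabla f_i$ by parts and using Young's inequality, we find
\begin{equation}\label{eq:G}
\cG\le C+C\sum_i\int\tilde\omega f_i|\nabla^2g_i|^2.
\end{equation}

\medskip\noindent\textbf{Step 1: lower order terms.}
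Call a quantity \emph{negligible} if it is at most $\delta\cG+C_\delta$ for every $\delta>0$. By Young's inequality and the moment of order $\kappa+5$,
\begin{equation}\label{eq:neg1}
\int\omega f_i\big(\Lambda_i^2+\jp v^{-1}\Lambda_i^3\big)\quad\text{is negligible.}
\end{equation}
We claim that, for $\sigma\in\{1,7/3\}$ and $m=11/3-\sigma$,
\begin{equation}\label{eq:neg2}
\iint_{r\le1}F\,\omega(v)\jp v^{-4/3}r^{-\sigma}\Lambda_i(v)^m\quad\text{is negligible.}
\end{equation}
Hardy's inequality in $L^\sigma$, applied to a cutoff of $f_j^{1/\sigma}$, and H\"older's inequality give
\[
\int_{B_1(v)}f_j(w)r^{-\sigma}\ud w\le C\int_{B_2(v)}f_j\Lambda_j^\sigma\le C\big(\cG/\tilde\omega(v)\big)^{\sigma/4}.
\]
The integral in \eqref{eq:neg2} is therefore bounded by
\[
C\cG^{\sigma/4}\int f_i\,(\tilde\omega\Lambda_i^4)^{m/4}\jp v^{(\kappa+17)/12}
\le C\cG^{11/12}\Big(\int f_i\jp v^{(\kappa+17)/4}\Big)^{1-m/4},
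\]
where we used $4/(4-m)\le3$. This proves the claim.

We now estimate the terms in \eqref{eq:identity}. Note that $|\mathcal E_i|\le C\omega\jp v^{-1}\Lambda_i^2$. The viscous terms are non-positive or negligible. Let $r_0\le r_*$, with $r_*$ as in \eqref{eq:elliptic}. Let $0\le\chi(r)\le1$ be smooth, equal to $1$ for $r\le r_0/2$ and to $0$ for $r\ge r_0$. We insert $1=(1-\chi)+\chi$ in the integrands of all collision terms. Constants that depend on $r_0$ are written $C_{r_0}$.

\medskip\noindent\textbf{Step 2: distant pairs.}
We have
\[
m_i^3\alpha_{ij}^2d_v=a|\Pi\nabla^2g_i|^2+\sum_l\partial_lA\Big(\nabla g_i(v)-\frac{m_i}{m_j}\nabla g_j(w)\Big)\cdot\partial_l\nabla g_i(v).
\]
By \eqref{eq:dA}, the term in the sum containing $\nabla g_i(v)$ is at least $-\frac12a|\Pi\nabla^2g_i|^2-Car^{-2}|\nabla g_i|^2$. We integrate the term containing $\nabla g_j(w)$ by parts in $w$. With \eqref{eq:kernel} and \eqref{eq:elliptic}, this gives
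\[
\int(1-\chi)\,d_v\,f_j(w)\ud w\ge c\jp v^{-3}|\nabla^2g_i|^2-C_{r_0}\Lambda_i^2.
\]
The same integration by parts shows that the distant part of $J_i$ is at most $C_{r_0}\Lambda_i$. By symmetry, \eqref{eq:G} and \eqref{eq:neg1}, distant pairs contribute at most $-c_0\cG$ plus a negligible quantity. Here $c_0>0$ does not depend on $r_0$.

\medskip\noindent\textbf{Step 3: nearby pairs.}
For $r\le1$ we have $\jp v\asymp\jp w$ and $a\le1/r$. With $\Lambda=\Lambda_i(v)+\Lambda_j(w)$, also $\Xi\le C(\Lambda^2+\Lambda/r)$. Write
\[
\chi\big(\omega(v)d_v+\omega(w)d_w\big)=\alpha_{ij}\Omega d+\chi\big(\omega(v)-\omega(w)\big)\frac{m_id_v-m_jd_w}{m_i+m_j},
\qquad\Omega=\chi\,\frac{m_j\omega(v)+m_i\omega(w)}{m_i+m_j}.
\]
Since $\nabla_v\xi=H+\lambda K$ and $\nabla_w\xi=-H+\lambda^{-1}K$, the terms without $K$ cancel in $m_id_v-m_jd_w$. By \eqref{eq:dA},
\[
|m_id_v-m_jd_w|\le Ca|\Pi K|\,\Xi.
\]
The nearby part of $J_i$ is at most $C\sum_j\int\chi a|q|f_j\ud w$. Hence, by Proposition~\ref{prop:coercive}, the contribution of nearby pairs is bounded by the sum over $i,j$ of
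\begin{multline*}
-c\iint\chi\omega Fa\big(|q|^4+|\Pi K|^2\big)
+C\iint\chi\omega\jp v^{-1}Fa\big(|q|+r|\Pi K|\big)\Big(\Lambda^2+\frac\Lambda r\Big)\\
+C_{r_0}\iint_{r\le1}\omega F\Lambda^3.
\end{multline*}
The last term comes from the derivative of $\chi$. By Young's inequality, the first two terms together are at most
\[
C\iint_{r\le r_0}\omega F\Big[\jp v^{-4/3}\big(r^{-1}\Lambda^{8/3}+r^{-7/3}\Lambda^{4/3}\big)+\jp v^{-2}\big(r^{-1}\Lambda^2+r\Lambda^4\big)\Big].
\]
Since $\Lambda\ge1$, the first three summands are negligible, by \eqref{eq:neg2} and symmetry in $v,w$. The energy bound gives $\int_{B_1(v)}f_j\le C\jp v^{-2}$. It follows that the fourth summand contributes at most $Cr_0\cG$, and that $\iint_{r\le1}\omega F\Lambda^3$ is negligible by \eqref{eq:neg1}.

\medskip\noindent\textbf{Step 4: conclusion.}
Fix $r_0$ so small that $Cr_0\le c_0/2$. Then $\ddt\cI_\kappa\le-\frac{c_0}4\cG+C$. Finally, the Cauchy--Schwarz inequality gives $\cI_\kappa^2\le C\cG\int\jp v^{\kappa+3}\rho\le C\cG$.
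\end{proof}

\subsection{Global existence}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that every $f_i^\circ$ equals $\delta_{v_0}$. Conservation of momentum and energy would force $\int|v-v_0|^2\rho(t)=0$, so there is no classical solution.

In all other cases, let $f^\eps$ be the regularized solution, and fix $s>0$. By Proposition~\ref{prop:entropy}, the entropy is bounded on $[s/2,1/\eps]$. Proposition~\ref{prop:weighted} and comparison with the Riccati equation give
\[
\cI_{-9}(f^\eps(t))\le C_s\qquad\text{for }s\le t\le1/\eps.
\]
By the Sobolev inequality, $f_i^\eps$ is bounded in $L^\infty_tL^3_{\rm loc}$ on this interval. By \eqref{eq:kernel} and \eqref{eq:elliptic}, the matrices $\mathsf A_i$ in \eqref{eq:divform} are locally bounded and locally uniformly elliptic. By Young's convolution inequality, $\mathsf b_i$ is bounded in $L^\infty_tL^p_{\rm loc}$ for every $p<\infty$. Thus (P1) gives local H\"older bounds for $f_i^\eps$ at times $t\ge2s$.

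If all $f_j^\eps$ are bounded in $L^\infty_tC^{l,\sigma}_{\rm loc}$, then so are $\mathsf A_i$ and $\mathsf b_i$. Indeed, the kernels are locally integrable, and all their derivatives are bounded away from the origin, uniformly in $\eps$. Applying (P2) to the derivatives of order $l$ gives a bound in $L^\infty_tC^{l+1,\sigma}_{\rm loc}$. By induction, all $v$-derivatives are bounded on $[3s,1/\eps]\times B_R$.

Along a subsequence, $f^\eps$ converges with all its $v$-derivatives, locally uniformly in $(0,\infty)\times\R^3$, to a limit $f$. The energy bound gives convergence in $C_{\rm loc}((0,\infty);L^1)$. The coefficients therefore converge as well, and $f$ solves \eqref{eq:divform}. The equation shows that $f_i\in C^1((0,\infty);C^\infty)$. Each $f_i(t)$ has mass one, and is positive by Harnack's inequality. By \eqref{eq:tail} no energy is lost in the limit, so momentum and energy are conserved. By \eqref{eq:trace0} the initial data are attained. The entropy bound passes to the limit by lower semicontinuity. This proves existence and (i).

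By Proposition~\ref{prop:coercive}, $\cI(f^\eps(t))$ is non-increasing. By convexity, $\cI(f^\eps(0))\le\cI(f^\circ)$. Fatou's lemma gives (ii).

Finally, assume that the sixth moments are finite. Lemma~\ref{lem:moments} and Proposition~\ref{prop:weighted} with $\kappa=1$ bound $\cI_1(f^\eps(t))$ uniformly in $\eps$ for each $t>0$. The region $\{|v|>R\}$ thus contributes $O(1/R)$ to $\cI(f^\eps(t))$. Together with local smooth convergence and positivity, this gives $\cI(f^\eps(t))\to\cI(f(t))<\infty$ for every $t>0$. A pointwise limit of non-increasing functions is non-increasing, which proves (iii).
\end{proof}

\appendix
\section{Spherical calculus}\label{sec:app}

We keep the notation of Section~\ref{sec:Fisher}. Fix $z\ne0$ and an orthonormal basis $e_1,e_2$ of $\hz^\perp$. The indices $b,c,l$ refer to this basis, and $\partial_b=e_b\cdot\nabla_z$. All formulas follow from
\[
\partial_b\hz=\frac{e_b}r,\qquad\partial_b\Pi=-\frac{e_b\otimes\hz+\hz\otimes e_b}r,\qquad\partial_r\Pi=0.
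\]
For $A=a\Pi$, any vector $u$ and any symmetric matrix $S$, summing over a full Cartesian basis gives
\begin{equation}\label{eq:dA}
\sum_{m=1}^3(\partial_{z_m}A)u\cdot Se_m=\frac ar\Big((\beta-2)\,\Pi u\cdot S\hz-(u\cdot\hz)\tr S^\tg\Big).
\end{equation}
In particular, this expression is at most $Car^{-1}|u||\Pi S|$ in absolute value. Next,
\begin{equation}\label{eq:Dq}
\sD q=H^\tg-\frac{\xi_r}r\Pi=X+\frac h2\Pi,\qquad\sD\xi_r=p+\frac qr,\qquad\partial_rq=p.
\end{equation}
For the Hessian, $\sD_bH^\tg_{cl}=\partial_bH_{cl}-(\delta_{bc}p_l+\delta_{bl}p_c)/r$. Taking traces, we obtain
\begin{equation}\label{eq:divX}
(\sD\cdot X)_c=\sum_b\Big(\partial_bH_{bc}-\frac12\partial_cH_{bb}\Big)-\frac2rp_c,
\end{equation}
and $\sD_ch=\sum_b\partial_cH_{bb}-4p_c/r-2q_c/r^2$. Since $\nabla_zH$ is totally symmetric, these two formulas give the Ricci identity
\begin{equation}\label{eq:ricci}
\sD\cdot X=\frac12\sD h+\frac q{r^2}.
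\end{equation}

\end{document}
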